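\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\HH{\mathcal{H}}

\title{Short proofs of extremal results for Berge-hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A hypergraph contains a \emph{Berge}-$F$ if the edges of some copy of the graph $F$ can be extended to distinct hyperedges. Gerbner and Palmer bounded the degree sum of a hypergraph with no Berge-$F$ and no hyperedge of size less than $|V(F)|$: it is $O(n^2)$ in general and $O(n^{2-1/s})$ for $F=K_{s,t}$. We obtain both results from one short induction that cuts the vertex set in half. It shows that the degree sum is $O(n^\alpha)$ whenever $\ex(n,F)=O(n^\alpha)$ and $\alpha>1$. We also give a short proof of their bound for $C_4$, and verify all three of their lower bounds with a single lemma.
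\end{abstract}

\section{Introduction}

Fix a graph $F$ with at least one edge. A hypergraph $\HH$ \emph{contains a Berge}-$F$ if we can place a copy of $F$ on its vertex set and choose, for each edge of the copy, a hyperedge containing that edge, with no hyperedge chosen twice. Otherwise $\HH$ is $F$-\emph{free}. Hyperedges may be repeated, and repeated copies count as distinct. We write $|\HH|$ for the number of hyperedges and $\ex(n,F)$ for the largest number of edges in an $F$-free graph on $n$ vertices. Our subject is the degree sum $\sum_{v}d(v)=\sum_{h\in\HH}|h|$. Implied constants may depend on $F$.

Gy\H ori and Lemons \cite{GyLe4,GyLe} studied this sum when $F$ is a cycle. Gerbner and Palmer \cite{GePa} extended the problem to all graphs and proved three main theorems. The first two are as follows.

\begin{theorem}[Gerbner, Palmer \cite{GePa}]\label{general}
Every $n$-vertex $F$-free hypergraph $\HH$ whose hyperedges have at least $|V(F)|$ vertices satisfies
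$$\sum_{h\in\HH}|h|=O(n^2).$$
For $F=K_r$ with $r\ge3$, some $r$-uniform $F$-free hypergraph has degree sum $\Omega(n^2)$.
\end{theorem}

\begin{theorem}[Gerbner, Palmer \cite{GePa}]\label{bipar}
Let $1\le s\le t$. Every $n$-vertex $K_{s,t}$-free hypergraph $\HH$ whose hyperedges have at least $s+t$ vertices satisfies
$$\sum_{h\in\HH}|h|=O(n^{2-1/s}).$$
Some $(s+t)$-uniform $K_{s,t}$-free hypergraph has degree sum $\Omega(\ex(n,K_{s,t}))$.
\end{theorem}

The proofs in \cite{GePa} separate the hyperedges by size, embed edge-disjoint matchings into the large ones, and find a rainbow copy of $F$ with an anti-Ramsey lemma. Each theorem needs its own such lemma. English, Gerbner, Methuku, and Palmer \cite{EGMP} found a simpler proof of the quadratic bound, which even gives $\sum|h|^2=O(n^2)$. They use a Tur\'an-type density estimate to show that a positive proportion of the pairs in each hyperedge lie in few hyperedges, and then double count. That count runs over all $\binom n2$ pairs, so it does not give Theorem~\ref{bipar}.

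We show that neither rainbow subgraphs nor density estimates are needed. The easy bound on the \emph{number} of hyperedges already controls their total size, because a hypergraph stays $F$-free when its hyperedges are cut down to half of the vertex set.

\begin{theorem}\label{transfer}
Suppose $\ex(n,F)=O(n^\alpha)$ for a fixed $\alpha>1$. Then every $n$-vertex $F$-free hypergraph $\HH$ whose hyperedges have at least $|V(F)|$ vertices satisfies
$$\sum_{h\in\HH}|h|=O(n^\alpha).$$
\end{theorem}

For Theorem~\ref{general} we apply this with the trivial estimate $\ex(n,F)\le n^2$. For Theorem~\ref{bipar} we use the following classical result, as does \cite{GePa}.

\begin{theorem}[K\H ov\'ari, S\'os, Tur\'an \cite{KoSoTu}]\label{KST}
For fixed $s\le t$ we have $\ex(n,K_{s,t})=O(n^{2-1/s})$.
\end{theorem}

Other graph bounds transfer in the same way. For example, the bound $\ex(n,C_{2k})=O(n^{1+1/k})$ of Bondy and Simonovits \cite{BoSi} gives degree sum $O(n^{1+1/k})$ for $C_{2k}$-free hypergraphs with hyperedges of size at least $2k$. Gy\H ori and Lemons \cite{GyLe} proved this for hyperedges of size at least $4k^2$.

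The third theorem of \cite{GePa} concerns the leading constant for $C_4$.

\begin{theorem}[Gerbner, Palmer \cite{GePa}]\label{C4-free}
The maximum of $\sum_{h\in\HH}(|h|-3)$ over all $n$-vertex $C_4$-free hypergraphs $\HH$ lies between
$$\Big(\frac{1}{3\sqrt3}-o(1)\Big)n^{3/2}\qquad\text{and}\qquad\frac{\sqrt6}{2}n^{3/2}+O(n).$$
\end{theorem}

The original proof of the upper bound embeds triangles and edges with the help of three Ramsey-type statements, and then excludes $K_{2,7}$ by a case analysis. Ergemlidze \cite{Er} built on that proof to lower the upper constant to $\frac12$, and he raised the lower constant to $\frac1{2\sqrt6}$. Our proof uses only matchings and one claim about them. It gives the upper bound $n^{3/2}+21n$, which is stronger than Theorem~\ref{C4-free}, though asymptotically weaker than Ergemlidze's.

The constructions for the lower bounds are taken from \cite{GePa} and \cite{Er}. We only give them a common verification.

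\section{$F$-free hypergraphs}

We start with an observation from \cite{GePa}, together with its greedy proof.

\begin{lemma}\label{count}
An $n$-vertex $F$-free hypergraph $\HH$ whose hyperedges have at least $|V(F)|$ vertices satisfies $|\HH|\le\ex(n,F)$.
\end{lemma}

\begin{proof}
Let each hyperedge in turn pick a pair of its vertices that has not been picked before. At every stage the picked pairs form an $F$-free graph, so they cannot include all the pairs of a hyperedge. Thus every hyperedge gets a pair, and we finish with an $F$-free graph with $|\HH|$ edges.
\end{proof}

The rest is a divide-and-conquer recursion. The technique is standard, but we have not seen it applied to this problem.

\begin{proof}[Proof of Theorem~\ref{transfer}]
Put $r=|V(F)|$, choose $c$ with $\ex(n,F)\le cn^\alpha$ for all $n$, and let $C=2rc/(1-2^{1-\alpha})$. We show by induction that if $N$ is a power of $2$ and $\HH$ has at most $N$ vertices, then $\sum_{h\in\HH}|h|\le CN^\alpha$. This suffices, as we can take $N<2n$. For $N=1$ there are no hyperedges.

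For $N\ge2$, split the vertex set into two parts of size at most $N/2$. This cuts each hyperedge into two possibly empty pieces. The pieces of size less than $r$ have total size at most $2r|\HH|\le2rcN^\alpha$, by Lemma~\ref{count}. In either part, the pieces of size at least $r$ form an $F$-free hypergraph, since they lie in distinct hyperedges of $\HH$. (Equal pieces are kept as repeated hyperedges.) By induction,
$$\sum_{h\in\HH}|h|\le2rcN^\alpha+2C(N/2)^\alpha=CN^\alpha,$$
as required.
\end{proof}

For the lower bounds, we \emph{blow up} a graph $G$ by replacing its vertices with disjoint nonempty sets, called \emph{blocks}, and each edge with the union of the two corresponding blocks.

\begin{lemma}\label{blowup}
Let $F$ be $K_r$ with $r\ge3$, or $K_{s,t}$ with $s,t\ge2$. A blow-up of a bipartite $F$-free graph $G$ with blocks of size less than $|V(F)|$ is $F$-free.
\end{lemma}

\begin{proof}
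Suppose the edges of a copy of $F$ extend to distinct hyperedges. If we contract the blocks, then the edges of the copy that join different blocks become distinct edges of $G$. As $G$ is $F$-free, some block $X$ contains two vertices $u,v$ of the copy.

A cycle of length at most $4$ in the copy that has two vertices in $X$ lies entirely in $X$. Otherwise it would contract to a nontrivial closed trail on at most three vertices, that is, to a triangle in $G$. Now, given any edge and any vertex of $F$, some cycle of length at most $4$ contains both. Applied to an edge $e$ at $u$ and the vertex $v$, this gives $e\subseteq X$. Applied to $e$ and an arbitrary vertex, it puts the whole copy in $X$, which is too small.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{general} and~\ref{bipar}]
Theorem~\ref{transfer} with $\alpha=2$ gives the first upper bound, and together with Theorem~\ref{KST} it gives the second when $s\ge2$. When $s=1$, every degree is less than $t$: given $t$ hyperedges through a vertex, each of size at least $t+1$, we could greedily choose the leaves of a Berge-$K_{1,t}$.

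For the lower bounds, let $F$ be as in Lemma~\ref{blowup}, let $n\ge r=|V(F)|$, and put $k=\lfloor n/r\rfloor$. In an $n$-vertex $F$-free graph with $\ex(n,F)$ edges, choose disjoint $k$-sets $A$ and $B$ at random. Each edge joins $A$ to $B$ with probability at least $2k^2/n^2\ge1/(2r^2)$. So for some choice, the bipartite graph between $A$ and $B$ has at least $\ex(n,F)/(2r^2)$ edges. Blow it up with blocks of size $r-1$ on $A$ and size $1$ on $B$. We get an $r$-uniform $F$-free hypergraph on $rk\le n$ vertices with degree sum at least $\ex(n,F)/(2r)$. For $F=K_r$ this is $\Omega(n^2)$, as complete bipartite graphs are $K_r$-free.

This leaves $F=K_{1,t}$, where $\ex(n,F)\le(t-1)n/2$. Take $\lfloor n/(t+1)\rfloor$ disjoint hyperedges of size $t+1$ if $t\ge2$, and no hyperedges if $t=1$.
\end{proof}

If only the quadratic bound is wanted, one can also strip the density estimate out of the argument of \cite{EGMP} (see also \cite{GMT}). Let $F$ have $r$ vertices and $q$ edges, and call a pair \emph{light} if it lies in fewer than $q$ hyperedges. In each hyperedge, mark one vertex of each light pair it contains. This uses at most $(q-1)\binom n2$ marks in total. No hyperedge has $r$ unmarked vertices, since the edges of a copy of $F$ on them would extend greedily to distinct hyperedges. Hence $\sum|h|\le r\sum(|h|-r+1)\le r(q-1)\binom n2$.

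\section{$C_4$-free hypergraphs}

We use the matchings with which Gerbner and Palmer \cite{GePa} proved a preliminary bound with constant $\sqrt3$. We then count paths with two edges, as in \cite{KoSoTu}, after discarding a small number of them. Discarding exceptional paths is a familiar device for Berge cycles (see \cite{EGMST}), and a containment condition like ours appears in \cite{Er}. The proof is short because one claim shows both that the matchings are large and that few paths are discarded.

\begin{proof}[Proof of Theorem~\ref{C4-free}]
For the upper bound we may delete all hyperedges of size at most $3$. Choose a matching $M_h$ inside each hyperedge $h$ so that the matchings are edge-disjoint and their total size $m$ is as large as possible. Let $G$ be their union, and give the edges of $M_h$ the \emph{color} $h$. This is a proper edge-coloring of $G$. Let $G_h$ be the graph on $h$ formed by the edges of $G$ that lie inside $h$ but do not have color $h$.

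\begin{claim}\label{sparse}
No subgraph of $G_h$ has minimum degree at least $3$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Suppose there is such a subgraph, and work inside it. Take a path $xyz$ and let $g$ be the color of $xy$. If $w\notin\{x,y\}$ is a neighbor of $z$, then $zw$ also has color $g$, since otherwise the colors of $xy,yz,zw$ form a Berge-$C_4$ with $h$. So there is at most one such $w$, and the neighbors of $z$ are exactly $x$, $y$, and $w$.

Now consider the cycle $xzyw$. Extend $xz$ and $zy$ to their colors, $yw$ to $g$, and $wx$ to $h$. The first three of these hyperedges are the colors of the three edges at $z$, so they differ from each other and from $h$. This is a Berge-$C_4$.
\end{proof}

By Claim~\ref{sparse}, $G_h$ contains no $K_4$. It also has at most $2|h|$ edges, as we can repeatedly delete a vertex of degree at most $2$. By the maximality of $m$, the vertices of $h$ not covered by $M_h$ form a clique in $G_h$. Hence
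\begin{equation}\label{large}
|h|-3\le2|M_h|.
\end{equation}
In particular $|M_h|\ge1$, and so $|h|\le5|M_h|$.

Call a two-edge path in $G$ \emph{bad} if the color $h$ of one of its edges contains all three of its vertices, and \emph{good} otherwise. The other edge of such a bad path belongs to $G_h$. Since $M_h$ is a matching, the path is determined by $h$, this edge of $G_h$, and the choice of one of its ends as the middle vertex. So the number of bad paths is at most $\sum_h4|h|\le20m$.

No two good paths $xzy$ and $xwy$ have the same ends. Indeed, the colors of $xz$ and $xw$ would be distinct and avoid $y$, while the colors of $yz$ and $yw$ would be distinct and contain $y$, giving a Berge-$C_4$. So there are at most $\binom n2$ good paths. By convexity,
$$\frac{2m^2}{n}-m\le\sum_v\binom{d_G(v)}2\le\frac{n^2}2+20m.$$
Thus $2m(2m-21n)\le n^3$, and \eqref{large} gives
$$\sum_{h\in\HH}(|h|-3)\le2m\le n^{3/2}+21n.$$

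For the lower bound we use Ergemlidze's construction \cite{Er}. For a prime $p$, the point-line incidence graph of the projective plane of order $p$ is bipartite and $C_4$-free. It has $N=p^2+p+1$ vertices in each class and $(p+1)N\ge N^{3/2}$ edges. Take $p$ as large as possible subject to $6N\le n$, so that $N=(1-o(1))n/6$ by the prime number theorem. Blow up this graph with blocks of size $3$. By Lemma~\ref{blowup}, the resulting $6$-uniform hypergraph $\HH$ is $C_4$-free. It has at most $n$ vertices, and
$$\sum_{h\in\HH}(|h|-3)\ge3N^{3/2}=\Big(\frac1{2\sqrt6}-o(1)\Big)n^{3/2}.$$
As $2\sqrt6<3\sqrt3$, the theorem follows.
\end{proof}

\end{document}
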